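\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\La{{\Lambda}}
\def\one{{\mathbf 1}}

\title{\bf Lattice-Free Simplices and Eto's Conjecture\\ for Row-Factorization Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eto conjectured that the Frobenius number $F$ of a numerical semigroup with $e$ minimal generators has a row-factorization matrix of determinant $(-1)^{e+1}F$. We show that the conjecture holds exactly for $e\leq 3$. For every $e\geq 4$ and every integer $k$, a positive proportion of all $e$-tuples generate a semigroup for which the matrix is unique and has determinant $(-1)^{e+1}kF$. Moreover, every finitely generated abelian group occurs as the quotient of the lattice of relations by the differences of the rows. The proofs proceed by gluing and perturbing real lattices orthogonal to a positive vector. We conclude with the example $\langle 190,195,217,223\rangle$, whose matrix is unique and singular.
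\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Our terminology for numerical semigroups follows~\cite{RG09}. The notation used for vectors and lattices is collected in Section~\ref{sec:notation}.

Let $S=\langle a_1,\dots,a_e\rangle$ be a numerical semigroup with $e\geq 2$ minimal generators, and let $a=(a_1,\dots,a_e)$. The {\it Frobenius number} $F$ of $S$ is the largest integer not in $S$. The {\it lattice of relations} of $S$ is $\La_a=\{v\in\Z^e: a\cdot v=0\}$. An integer $f\notin S$ is a {\it pseudo-Frobenius number} if $f+a_i\in S$ for all $i$. The Frobenius number is the largest of these.

\begin{definition}
A row-factorization matrix, or RF-matrix, of a pseudo-Frobenius number $f$ is an $e\times e$ integer matrix $M=(m_{ij})$ such that $m_{ii}=-1$, $m_{ij}\geq 0$ for $j\neq i$, and $\sum_j m_{ij}a_j=f$ for every $i$.
\end{definition}

The $i$th row of $M$ records a factorization of $f+a_i$, so $f$ may have many RF-matrices. Moscariello~\cite{Mos16} introduced these matrices to bound the type of almost symmetric semigroups with four generators, and Herzog and Watanabe~\cite{HW19} used them to describe the defining equations of such semigroups. They have been computed for almost arithmetic sequences by Bhardwaj, Goel and Sengupta~\cite{BGS21}, and for classes of Arf semigroups by S\"uer and Ye\c{s}il~\cite{SY22}. The difference of two rows is an element of $\La_a$, and hence gives a binomial in the defining ideal of the semigroup ring. Recently Eto, Matsuoka, Moscariello, Numata, Sammartano and Watanabe~\cite{EMMNSW26} proved that the binomials obtained from all RF-matrices of all pseudo-Frobenius numbers generate this ideal.

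Eto showed that the determinant of an RF-matrix of $f$ is a multiple of $f$, and he made the following conjecture. We take its statement from~\cite[Conjecture 5.3]{SY22}.

\begin{conjecture}[Eto]\label{conj:eto}
The Frobenius number $F$ of every numerical semigroup with $e$ minimal generators has an RF-matrix $M$ with $\det M=(-1)^{e+1}F$.
\end{conjecture}

Let $W(M)$ be the subgroup of $\La_a$ generated by the differences of the rows of $M$. Up to sign, the conjecture says that $W(M)=\La_a$ for a suitable RF-matrix $M$ of $F$. In other words, a basis for the relations of $S$ could always be read off from the Frobenius number alone.

We show that this is false for every $e\geq 4$, and that divisibility by $F$ is the only restriction on the determinant. Theorem~\ref{thm:main} states that for every $e\geq 4$ and $k\in\Z$, a positive proportion of all $e$-tuples generate a semigroup in which $F$ has exactly one RF-matrix $M$, and $\det M=(-1)^{e+1}kF$. Theorem~\ref{thm:groups} states that $\La_a/W(M)$ can be any finitely generated abelian group. Our results concern the Frobenius number, as the conjecture does. We do not decide whether some other pseudo-Frobenius number must have an RF-matrix with $W(M)=\La_a$.

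In Section~\ref{sec:cosets} we restate the problem geometrically. Kannan~\cite{Kan92} expressed the Frobenius number as the covering radius of a simplex, and Scarf and Shallcross~\cite{SS93} related it to maximal lattice-free simplices. In this language the rows of an RF-matrix of $F$ are lattice points on the facets of the largest lattice-free simplex of a given shape, one on each facet. Scarf~\cite{Sca85} studied such configurations in three-space, where they need not be unimodular. The difficulty for us is to control the {\it largest} lattice-free simplex, and to rule out every other choice of points on its facets.

In Section~\ref{sec:operations} we do this with two operations on real lattices. The first is an analogue of the gluing of numerical semigroups~\cite{Del76,RG09}. It produces a lattice whose largest lattice-free simplex is known and has many lattice points on each facet. The second is a small perturbation which keeps one prescribed point on each facet and removes the others. The behavior of maximal lattice-free bodies under perturbation of a generic matrix was studied by B\'ar\'any and Scarf~\cite{BS98}. Here we start from a very degenerate matrix and use the degeneracy to make choices.

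In Section~\ref{sec:semigroups} we return to numerical semigroups. We recall why the conjecture holds for $e\leq 3$ and prove the two main theorems. We finish with an explicit counterexample whose verification is independent of the rest of the paper.

\subsection{Notation and Basic Definitions}\label{sec:notation}

For $v\in\R^e$ we write $v\geq 0$ if all coordinates of $v$ are nonnegative, and $v>0$ if all are positive. In the second case we call $v$ {\it positive}. The vector whose coordinates all equal $1$ is denoted by $\one$, and $\lceil v\rceil$ is taken coordinatewise. For a matrix $B$, let $\|B\|=\max_i\sum_j|B_{ij}|$.

Let $e\geq 1$. An {\it admissible lattice} is a lattice $\La\subset\R^e$ of rank $e-1$ which is orthogonal to a positive vector. A {\it basis matrix} of $\La$ is an $e\times(e-1)$ matrix $B$ with $\La=B\Z^{e-1}$. There is a unique positive vector $a(\La)$ such that
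$$|\det(x,B)|=|a(\La)\cdot x|\qquad\text{for all }x\in\R^e.$$
Its coordinates are the absolute values of the maximal minors of $B$. The {\it degree} of $x\in\R^e$ is $\deg x=a(\La)\cdot x$. For $e=1$ we have $\La=\{0\}$ and $\deg x=x$. If $a$ is a positive integer vector with coprime entries, then $\La_a$ is admissible and $a(\La_a)=a$.

A {\it coset} of $\La$ is a set $b+\La$ with $b\in\R^e$. All of its elements have the same degree, which we call the degree of the coset. Let $v^1,\dots,v^e$ be points of one coset, and let $W\subseteq\La$ be the group generated by their differences. The {\it signed index} of these points is the integer $\kappa$ defined by
\begin{equation}\label{eq:kappa}
\det(x,\,v^2-v^1,\dots,v^e-v^1)=(-1)^{e+1}\kappa\,\deg x\qquad\text{for all }x\in\R^e.
\end{equation}
Thus $|\kappa|$ is the order of $\La/W$ when this group is finite, and $\kappa=0$ otherwise. The signed index does not change when all the points are translated by the same vector. Taking $x=v^1$ gives
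\begin{equation}\label{eq:det}
\det(v^1,\dots,v^e)=(-1)^{e+1}\kappa\,\deg v^1.
\end{equation}

\section{Deepest Cosets of Admissible Lattices}\label{sec:cosets}

\subsection{Preliminaries}

The material of this section is a reformulation of known facts~\cite{Kan92,SS93}. We give proofs because we need the statements for real lattices, with uniform bounds.

\begin{definition}
A coset $C$ of an admissible lattice is free if it contains no positive vector. It is deepest if it is free and has the largest degree among all free cosets. The $i$th contact set of a deepest coset $C$ is
$$P_i=\{v\in C:\ v_i=0\text{ and }v_j>0\text{ for all }j\neq i\}.$$
\end{definition}

The nonnegative vectors of a given positive degree form a simplex. A coset of that degree is free when it misses the interior of the simplex, and $P_i$ is the set of its points in the interior of the $i$th facet. For integer lattices, part (iii) of the next lemma is contained in the characterization of extreme points given by Amini and Manjunath~\cite{AM10} and by Asadi and Backman~\cite{AB10}.

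\begin{lemma}\label{lem:basic}
Let $\La$ be an admissible lattice with basis matrix $B$.
\begin{itemize}
\item[(i)] Every free coset of nonnegative degree contains a point $b$ with $|b_i|\leq 2\|B\|$ for all $i$.
\item[(ii)] A deepest coset exists, and its degree is nonnegative.
\item[(iii)] The contact sets of a deepest coset are finite and nonempty.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The coset contains a point $b=t\one+Bx$ with $t\geq 0$ and $x\in[0,1)^{e-1}$. Since $b$ is not positive, $t\leq\|B\|$, and the bound follows.

(ii): The coset $\La$ is free and has degree $0$. The set of $b$ for which $b+\La$ is free is closed. By (i), the degree attains its maximum on this set.

(iii): Let $C$ be a deepest coset. For $0<\epsilon\leq 1$, adding $\epsilon$ to the $i$th coordinate of $C$ gives a coset which is not free. Hence the set
$$\{v\in C:\ v_i>-\epsilon\text{ and }v_j>0\text{ for all }j\neq i\}$$
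is nonempty. It is bounded, because the degree is constant on $C$, and so it is finite. These sets shrink as $\epsilon$ decreases, so their intersection is nonempty. Since $C$ is free, the intersection is $P_i$.
\end{proof}

\subsection{Contact Sets and Row-Factorization Matrices}

\begin{lemma}\label{lem:dictionary}
Let $a\in\Z^e$ be a positive vector with coprime entries, let $S=\langle a_1,\dots,a_e\rangle$, and let $F$ be the largest integer not in $S$.
\begin{itemize}
\item[(i)] The only deepest coset of $\La_a$ is $C=\{v\in\Z^e: a\cdot(v-\one)=F\}$.
\item[(ii)] If all nonzero coordinates of all points in the contact sets of $C$ are at least $2$, then $a_1,\dots,a_e$ generate $S$ minimally.
\item[(iii)] Suppose that $e\geq 2$ and that the generators are minimal. The RF-matrices of $F$ are exactly the matrices $M$ with rows $v^1-\one,\dots,v^e-\one$, where $v^i\in P_i$. If $\kappa$ is the signed index of $v^1,\dots,v^e$, then $\det M=(-1)^{e+1}\kappa F$.
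\end{itemize}
\end{lemma}

\begin{proof}
(i): For $b\in\R^e$ and $\lambda\in\La_a$, we have $b+\lambda>0$ if and only if $\lceil b\rceil-\one+\lambda\geq 0$. Hence $b+\La_a$ is free if and only if $a\cdot(\lceil b\rceil-\one)\notin S$. In that case
$$\deg b\leq\deg\lceil b\rceil\leq F+\deg\one,$$
with equality throughout exactly when $b\in C$. The same criterion shows that $C$ is free.

(ii): Suppose that $a_i=\sum_{l\neq i}c_la_l$ with nonnegative integers $c_l$, and choose $j$ with $c_j>0$. Take $v\in P_j$. Subtract $1$ from its $i$th coordinate, and add $c_l$ to its $l$th coordinate for each $l\neq i$. Since $v_i\geq 2$, the result is a positive vector of $C$, a contradiction.

(iii): An integer vector $m$ can be the $i$th row of an RF-matrix of $F$ exactly when $m+\one\in P_i$. The points $v^i-\one$ have degree $F$ and signed index $\kappa$, so the formula follows from~(\ref{eq:det}).
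\end{proof}

\begin{definition}
An admissible lattice $\La$ is simple if it has only one deepest coset, and every nonnegative vector of this coset lies in one of the contact sets. It is rigid if, in addition, each contact set consists of a single point. For a rigid lattice we write $\kappa(\La)$ for the signed index of these $e$ points, and $G(\La)$ for the quotient of $\La$ by the group generated by their differences.
\end{definition}

Multiplying $\La$ by a positive scalar changes none of these properties or invariants.

We will start from two rigid lattices. The first is $\{0\}\subset\R$, whose deepest coset is $\{0\}$. The second is $\Z(1,-1)\subset\R^2$. By Lemma~\ref{lem:dictionary}(i) with $a=(1,1)$, its deepest coset consists of the integer points with coordinate sum $1$, and the only nonnegative ones are $(0,1)$ and $(1,0)$. For both lattices $\kappa=1$ and $G$ is trivial.

\section{Perturbation and Gluing of Lattices}\label{sec:operations}

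\subsection{Perturbation}

\begin{lemma}\label{lem:perturb}
Let $\La$ be a simple lattice with basis matrix $B$ and deepest coset $b+\La$, and let
$$Z_i=\{z\in\Z^{e-1}: b+Bz\in P_i\}.$$
For every matrix $B'$ sufficiently close to $B$, the lattice $\La'=B'\Z^{e-1}$ is admissible and simple. Its deepest coset is $b'+\La'$, where
$$b'_i=-\max_{z\in Z_i}(B'z)_i\qquad(1\leq i\leq e).$$
Its $i$th contact set consists of the points $b'+B'z$ for which $z\in Z_i$ attains this maximum.
\end{lemma}

\begin{proof}
The maximal minors of $B$ are nonzero, and they keep their signs near $B$. So $\La'$ is admissible, and $a(\La')$ depends continuously on $B'$. Suppose that the remaining assertions fail for each term of a sequence $B_n\to B$. Let $\La_n$ and $b^n$ be the corresponding lattices and vectors. Since $(Bz)_i=-b_i$ for all $z\in Z_i$, we have $b^n\to b$.

First we find the nonnegative vectors of $b^n+\La_n$. They have bounded degree, and $a(\La_n)\to a(\La)>0$, so they lie in a bounded set independent of $n$. As $B$ has rank $e-1$, there is a finite set $Z\subset\Z^{e-1}$ such that, for large $n$, the inequality $b^n+B_nz\geq 0$ implies $z\in Z$. If $z\in Z$ lies in no $Z_i$, then $b+Bz$ has a negative coordinate because $\La$ is simple. The same is then true of $b^n+B_nz$ for large $n$. If $z\in Z_i$, then for large $n$ all coordinates of $b^n+B_nz$ except the $i$th are positive. The $i$th coordinate is at most $0$, and it equals $0$ exactly when $z$ attains the maximum defining $b^n_i$. Thus for large $n$ the coset $b^n+\La_n$ is free, and its nonnegative vectors are exactly the points listed in the statement.

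It follows that for all large $n$ there is a deepest coset $c^n+\La_n$ different from $b^n+\La_n$, since otherwise the assertions would hold for $B_n$. We have
\begin{equation}\label{eq:deeper}
a(\La_n)\cdot c^n\geq a(\La_n)\cdot b^n.
\end{equation}
By Lemma~\ref{lem:basic} we may choose the $c^n$ bounded, and after passing to a subsequence we may assume that $c^n\to c$. The coset $c+\La$ is free, because $c+Bz>0$ would give $c^n+B_nz>0$ for large $n$. By~(\ref{eq:deeper}) its degree is at least that of $b$. Since $\La$ has only one deepest coset, $c=b+Bz_0$ for some $z_0\in\Z^{e-1}$. Replacing $c^n$ by $c^n-B_nz_0$, we obtain $c^n\to b$.

Now let $z\in Z_i$. For large $n$, all coordinates of $c^n+B_nz$ except the $i$th are positive. As the coset is free, $c^n_i\leq-(B_nz)_i$. Hence $b^n-c^n\geq 0$ for large $n$, and~(\ref{eq:deeper}) forces $c^n=b^n$. This contradicts the choice of $c^n$.
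\end{proof}

The $i$th contact set in Lemma~\ref{lem:perturb} is selected by the $i$th row of $B'$ alone. This allows us to make an independent choice on each facet.

\begin{theorem}\label{thm:select}
Let $\La$ be a simple lattice. For each $i$, let $v^i$ be a vertex of the convex hull of $P_i$. Let $\kappa$ be the signed index of $v^1,\dots,v^e$, and let $W$ be the group generated by their differences. Then there is a rigid lattice $\La'\subset\R^e$ with $\kappa(\La')=\kappa$ and $G(\La')\cong\La/W$.
\end{theorem}

\begin{proof}
Keep the notation of Lemma~\ref{lem:perturb}, and write $v^i=b+Bz^i$. Then $z^i$ is a vertex of the convex hull of $Z_i$. Choose a linear form on $\R^{e-1}$ whose maximum over $Z_i$ is attained only at $z^i$, and let $E$ be the matrix having these forms as its rows. Put $B'=B+\epsilon E$ with $\epsilon>0$ small. Since $(Bz)_i$ is constant on $Z_i$, the maximum of $(B'z)_i$ over $Z_i$ is attained only at $z^i$. By Lemma~\ref{lem:perturb}, the lattice $\La'=B'\Z^{e-1}$ is rigid, with contact points $b'+B'z^i$.

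Let $D$ be the integer matrix with columns $z^2-z^1,\dots,z^e-z^1$. Both $\La/W$ and $G(\La')$ are isomorphic to the cokernel of $D$. By~(\ref{eq:kappa}), we have $(-1)^{e+1}\kappa=\sigma\det D$, where $\sigma$ is the sign of $\det(\one,B)$. This sign is the same for $B'$, so $\kappa(\La')=\kappa$.
\end{proof}

If $\La$ is already rigid, then each $Z_i$ is a single point, and the same argument applies to every $B'$ near $B$.

\begin{corollary}\label{cor:open}
Let $B$ be a basis matrix of a rigid lattice $\La$. Every matrix sufficiently close to $B$ is a basis matrix of a rigid lattice $\La'$ with $\kappa(\La')=\kappa(\La)$ and $G(\La')\cong G(\La)$. The contact points depend continuously on the matrix.
\end{corollary}

\subsection{Gluing}

Let $\La_1\subset\R^{e_1}$ and $\La_2\subset\R^{e_2}$ be simple lattices, with degree functions $\deg_1,\deg_2$ and deepest cosets $C_1,C_2$. Denote their contact sets by $P^{(1)}_i$ and $P^{(2)}_j$. We call $u\in\R^{e_1}$ and $w\in\R^{e_2}$ {\it gluing vectors} if
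\begin{itemize}
\item[(a)] $\deg_1u>\deg_1C_1$ and $\deg_2w>\deg_2C_2$, and
\item[(b)] no vector of $C_1+u$ or of $C_2+w$ has a zero coordinate.
\end{itemize}
Gluing vectors exist, because (b) excludes only countably many hyperplanes. Let $Q_1$ and $Q_2$ be the sets of positive vectors in $C_1+u$ and $C_2+w$ respectively. They are finite. They are nonempty because $u$ and $w$ have positive degree and $C_1,C_2$ are deepest.

\begin{lemma}\label{lem:glue}
If $u$ and $w$ are gluing vectors, then
$$\La=(\La_1\times\La_2)+\Z(u,-w)\subset\R^{e_1+e_2}$$
is a simple lattice. Its contact sets are $P^{(1)}_i\times Q_2$ for $1\leq i\leq e_1$, followed by $Q_1\times P^{(2)}_j$ for $1\leq j\leq e_2$.
\end{lemma}

\begin{proof}
Put $d_1(x)=\deg_1x/\deg_1u$ and $d_2(y)=\deg_2y/\deg_2w$. The form $d(x,y)=d_1(x)+d_2(y)$ has positive coefficients and vanishes on $\La$. The vector $(u,-w)$ is not in the span of $\La_1\times\La_2$. So $\La$ is admissible, and $d$ is a positive multiple of its degree function. By (a), the numbers $r_1=d_1(C_1)$ and $r_2=d_2(C_2)$ are less than $1$.

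A coset $C$ of $\La$ is the union of the sets $X_n\times Y_n$ for $n\in\Z$, where $X_n=X_0+nu$ is a coset of $\La_1$ and $Y_n=Y_0-nw$ is a coset of $\La_2$. It is free if and only if, for every $n$, at least one of $X_n$ and $Y_n$ is free.

Suppose that $C$ is free. The coset $X_n$ is free when $n$ is very negative and is not free when $n$ is large. Renumber so that $0$ is the largest $n$ for which $X_n$ is free. Then $Y_1$ is free, and
$$d(C)=d_1(X_0)+d_2(Y_1)+1\leq r_1+r_2+1.$$
Equality holds if and only if $X_0=C_1$ and $Y_1=C_2$, and these conditions determine $C$.

Conversely, let $C$ be the coset with $X_0=C_1$ and $Y_1=C_2$. Since $r_1,r_2<1$, the cosets $X_n$ with $n\leq-1$ and the cosets $Y_n$ with $n\geq 2$ have negative degree. So every nonnegative vector of $C$ lies in $C_1\times(C_2+w)$ or in $(C_1+u)\times C_2$. By (b) and the simplicity of $\La_1$ and $\La_2$, these vectors are exactly the points of the sets listed in the statement, and each has exactly one zero coordinate. Hence $C$ is free, it is the only deepest coset, and $\La$ is simple.
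\end{proof}

We apply Theorem~\ref{thm:select} to the glued lattice in two ways. Choosing different vertices of $Q_1$ and $Q_2$ on different facets creates a nontrivial index. Choosing the same vertices on all facets combines the indices that are already present.

\begin{theorem}\label{thm:four}
For every $k\in\Z$ there is a rigid lattice $\La'\subset\R^4$ with $\kappa(\La')=k$ and $G(\La')\cong\Z/k\Z$.
\end{theorem}

\begin{proof}
Let $s=1-k$ and $K=\max(1,|s|)$. Take $\La_1=\La_2=\Z(1,-1)$ and
$$u=\left(\tfrac34,\,K-\tfrac14\right),\qquad w=\left(\tfrac34,\,\tfrac34\right).$$
The cosets $C_1$ and $C_2$ consist of the integer points of degree $1$, so $u$ and $w$ are gluing vectors. We have
$$Q_1=\{q_0,\dots,q_K\}\ \text{ with }\ q_i=\left(i+\tfrac34,\,K-i+\tfrac34\right),\qquad
Q_2=\left\{\left(\tfrac34,\tfrac74\right),\left(\tfrac74,\tfrac34\right)\right\}.$$
The glued lattice $\La$ has the basis $\lambda_1=(1,-1,0,0)$, $\lambda_2=(0,0,1,-1)$, $\lambda_3=(u,-w)$. Choose $i,i'\in\{0,K\}$ with $i'-i=s$, and put
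$$v^1=\left(0,1,\tfrac34,\tfrac74\right),\quad v^2=\left(1,0,\tfrac74,\tfrac34\right),\quad v^3=(q_i,0,1),\quad v^4=(q_{i'},1,0).$$
By Lemma~\ref{lem:glue}, each of these points is a vertex of the convex hull of its contact set. Their differences are
$$v^2-v^1=\lambda_1+\lambda_2,\qquad v^3-v^1=\lambda_3+i\lambda_1,\qquad v^4-v^3=s\lambda_1+\lambda_2.$$
Therefore $\La/W\cong\Z^2/\langle(1,1),(s,1)\rangle\cong\Z/k\Z$, and
$$\det(x,\,v^2-v^1,\,v^3-v^1,\,v^4-v^1)=(1-s)\det(x,\lambda_1,\lambda_3,\lambda_2).$$
The linear form $\det(x,\lambda_1,\lambda_3,\lambda_2)$ is $\pm\deg x$. Its value at $x=(1,0,0,0)$ is $-\tfrac32$, so it is $-\deg x$. By~(\ref{eq:kappa}) the signed index is $1-s=k$. The assertion now follows from Theorem~\ref{thm:select}.
\end{proof}

\begin{theorem}\label{thm:sum}
Let $\La_1\subset\R^{e_1}$ and $\La_2\subset\R^{e_2}$ be rigid lattices. There is a rigid lattice $\La'\subset\R^{e_1+e_2}$ with
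$$\kappa(\La')=\kappa(\La_1)\kappa(\La_2)\qquad\text{and}\qquad G(\La')\cong G(\La_1)\oplus G(\La_2).$$
\end{theorem}

\begin{proof}
Let $e=e_1+e_2$. Let $x^1,\dots,x^{e_1}$ and $y^1,\dots,y^{e_2}$ be the contact points of $\La_1$ and $\La_2$, and let $W_1$ and $W_2$ be the groups generated by their differences. Choose gluing vectors, and form $\La$ as in Lemma~\ref{lem:glue}. Fix vertices $p$ and $q$ of the convex hulls of $Q_1$ and $Q_2$. The points $(x^i,q)$ and $(p,y^j)$ are vertices of the convex hulls of the contact sets of $\La$.

The group $W$ generated by their differences is generated by $W_1\times W_2$ together with $\lambda=(p-x^1,\,y^1-q)$. Since $\lambda$ is congruent to $(u,-w)$ modulo $\La_1\times\La_2$, we have $\La=(\La_1\times\La_2)\oplus\Z\lambda$. Hence $\La/W\cong G(\La_1)\oplus G(\La_2)$. In particular, the signed index $\kappa$ of the chosen points satisfies $|\kappa|=|\kappa(\La_1)\kappa(\La_2)|$.

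To find the sign, subtract $(p,q)$ from all the chosen points. The resulting points $(x^i-p,0)$ and $(0,y^j-q)$ have a common degree $t$. We have $\deg_1(x^i-p)=-\deg_1u$ and $\deg_2(y^j-q)=-\deg_2w$, so $t<0$. These points form a block diagonal matrix. Applying~(\ref{eq:det}) to this matrix and to its two blocks gives
$$(-1)^{e+1}\kappa\,t=(-1)^{e}\,\kappa(\La_1)\kappa(\La_2)\,\deg_1u\,\deg_2w.$$
Thus $\kappa=\kappa(\La_1)\kappa(\La_2)$, and Theorem~\ref{thm:select} completes the proof.
\end{proof}

\section{Numerical Semigroups}\label{sec:semigroups}

\subsection{Semigroups Satisfying Eto's Conjecture}

For three generators, explicit RF-matrices are given in~\cite{HW19}. We include the following short argument to show that four generators are needed for a counterexample.

\begin{theorem}\label{thm:small}
If $S$ has $e\in\{2,3\}$ minimal generators, then every RF-matrix of $F$ has determinant $(-1)^{e+1}F$.
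\end{theorem}

\begin{proof}
Let $v^1,\dots,v^e$ be the contact points corresponding to the matrix by Lemma~\ref{lem:dictionary}. They form a matrix with zero diagonal and positive entries elsewhere. Its determinant is negative if $e=2$ and positive if $e=3$. By~(\ref{eq:det}), the signed index $\kappa$ is positive.

Every point in the convex hull of $v^1,\dots,v^e$, other than a vertex, is a positive vector, and so it does not lie in the deepest coset. A lattice segment or lattice triangle with no lattice points other than its vertices is unimodular. Hence $\kappa=1$.
\end{proof}

\subsection{Semigroups Violating Eto's Conjecture}

It remains to pass from real lattices to lattices of relations. Approximation of this kind was used for the Frobenius problem by Aliev and Gruber~\cite{AG07}. Since rigidity is an open condition, we can also count the approximations.

Call an $e\times(e-1)$ integer matrix {\it primitive} if its columns extend to a basis of $\Z^e$, or equivalently if its maximal minors are coprime. We use the following case of a theorem of Elizalde and Woods~\cite{EW07}.

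\begin{theorem}[Elizalde--Woods]\label{thm:EW}
Fix $e\geq 2$. For each $n$, choose the entries of an $e\times(e-1)$ matrix independently, each uniformly from its own interval of $n$ consecutive integers. Assume that the endpoints of the intervals are bounded in absolute value by a polynomial in $n$. Then, as $n\to\infty$, the probability that the matrix is primitive tends to $1/(\zeta(2)\zeta(3)\cdots\zeta(e))$.
\end{theorem}

We say that a property holds for a {\it positive proportion of $e$-tuples} if there is $c>0$ such that, for all large $X$, it holds for at least $cX^e$ vectors $a\in\{1,\dots,X\}^e$.

\begin{lemma}\label{lem:integral}
Let $\La\subset\R^e$ be a rigid lattice with $e\geq 2$. A positive proportion of $e$-tuples $a$ minimally generate a numerical semigroup whose Frobenius number $F$ has exactly one RF-matrix $M$, with
$$\det M=(-1)^{e+1}\kappa(\La)F\qquad\text{and}\qquad\La_a/W(M)\cong G(\La).$$
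\end{lemma}

\begin{proof}
Let $\mathcal U$ be a small open cube centered at a basis matrix of $\La$. By Corollary~\ref{cor:open}, we may assume that every matrix in $\mathcal U$ generates a rigid lattice with the same invariants as $\La$, and that the nonzero coordinates of its contact points are at least some fixed $\eta>0$. We may also assume that different matrices in $\mathcal U$ generate different lattices. Indeed, two bases of one lattice differ by an integer matrix, and when $\mathcal U$ is small this matrix is so close to the identity that it equals the identity.

Let $N\geq 2/\eta$, and let $A$ be a primitive integer matrix in $N\mathcal U$. The lattice $A\Z^{e-1}$ is rigid and has the same invariants as $\La$. Since $A$ is primitive, this lattice is $\La_a$, where $a$ is the vector of absolute values of the maximal minors of $A$. The nonzero coordinates of its contact points are at least $N\eta\geq 2$. By Lemma~\ref{lem:dictionary}, the vector $a$ has all the required properties.

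By Theorem~\ref{thm:EW}, there is $c_1>0$ such that $N\mathcal U$ contains at least $c_1N^{e(e-1)}$ primitive matrices for all large integers $N$. They give different lattices, and hence different vectors $a$. The coordinates of these vectors are at most $c_2N^{e-1}$ for a constant $c_2$. Given a large $X$, take $N=\lfloor(X/c_2)^{1/(e-1)}\rfloor$. Then all the vectors lie in $\{1,\dots,X\}^e$, and their number is at least a positive constant times $X^e$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $e\geq 4$ and $k\in\Z$. A positive proportion of $e$-tuples minimally generate a numerical semigroup whose Frobenius number $F$ has exactly one RF-matrix $M$, and for which
$$\det M=(-1)^{e+1}kF.$$
\end{theorem}

\begin{proof}
Theorem~\ref{thm:four} gives a rigid lattice in $\R^4$ with $\kappa=k$. Apply Theorem~\ref{thm:sum} a total of $e-4$ times, each time with $\La_2=\{0\}\subset\R$. This gives a rigid lattice in $\R^e$ with $\kappa=k$, and Lemma~\ref{lem:integral} applies.
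\end{proof}

Taking any $k\neq 1$ and using Theorem~\ref{thm:small}, we obtain the following.

\begin{corollary}
Conjecture~\ref{conj:eto} holds for all numerical semigroups with $e$ minimal generators if and only if $e\leq 3$.
\end{corollary}

\begin{theorem}\label{thm:groups}
Let $G$ be an abelian group generated by $m\geq 1$ elements, and let $e\geq 4m$. A positive proportion of $e$-tuples $a$ minimally generate a numerical semigroup whose Frobenius number has exactly one RF-matrix $M$, and for which $\La_a/W(M)\cong G$.
\end{theorem}

\begin{proof}
Write $G\cong\Z/k_1\Z\oplus\dots\oplus\Z/k_m\Z$ with all $k_i\geq 0$. Take the $m$ lattices given by Theorem~\ref{thm:four} for $k_1,\dots,k_m$, together with $e-4m$ copies of $\{0\}\subset\R$. Combine them by Theorem~\ref{thm:sum}, and apply Lemma~\ref{lem:integral}.
\end{proof}

We end with a counterexample which can be checked by hand. It has $e=4$ and $k=0$.

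\begin{example}
The semigroup $S=\langle 190,195,217,223\rangle$ has Frobenius number $2461$. The only RF-matrix of $2461$ is
$$M=\begin{pmatrix}-1&8&4&1\\ 7&-1&2&4\\ 5&2&-1&6\\ 1&5&7&-1\end{pmatrix},$$
and $\det M=0$.
\end{example}

\begin{proof}
The generators are minimal because $223<2\cdot190$. A sum of $j$ generators has the form
$$190j+5x+27y+33z,\qquad x,y,z\geq 0,\quad x+y+z\leq j,$$
where $x,y,z$ count the copies of $195$, $217$ and $223$.

First we show that $2461\notin S$. Since $11\cdot223<2461<13\cdot190$, we would need $j=12$ and $5x+27y+33z=181$. The nonnegative solutions $(x,y,z)$ of this equation are
\begin{equation}\label{eq:181}
(23,0,2),\quad(20,3,0),\quad(11,1,3),\quad(8,4,1),
\end{equation}
and each has sum at least $13$.

Next, for fixed $(j;y,z)$, letting $x$ run from $0$ to $j-y-z$ gives a progression in $S$ with difference $5$. Each column of the following table lists such progressions in one residue class modulo $5$.
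\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{ll|ll|ll|ll|ll}
(12;3,3)&2460--2490&(12;2,4)&2466--2496&(12;6,0)&2442--2472&(12;5,1)&2448--2478&(12;4,2)&2454--2484\\
(13;0,0)&2470--2535&(12;5,2)&2481--2506&(12;1,5)&2472--2502&(12;0,6)&2478--2508&(12;7,0)&2469--2494\\
(13;1,1)&2530--2585&(12;0,7)&2511--2536&(13;1,0)&2497--2557&(13;0,1)&2503--2563&(12;2,5)&2499--2524\\
(13;2,2)&2590--2635&(13;0,2)&2536--2591&(13;2,1)&2557--2607&(13;1,2)&2563--2613&(13;2,0)&2524--2579\\
(13;0,5)&2635--2675&(13;1,3)&2596--2641&(13;0,4)&2602--2647&(13;4,0)&2578--2623&(13;3,1)&2584--2629\\
&&(13;4,1)&2611--2651&&&(13;2,3)&2623--2663&(13;1,4)&2629--2669
\end{tabular}
\end{center}
Together they cover the $190$ consecutive integers $2462,\dots,2651$. Hence $F=2461$.

Finally we find all factorizations of the numbers $F+a_i$, which are $2651$, $2656$, $2678$ and $2684$. A factorization has $12\leq j\leq 14$. A sum of $12$ generators is $2676$ minus a nonnegative integer combination of $6$, $28$ and $33$, and neither $25$ nor $20$ is such a combination. A sum of $14$ generators is $2660+5x+27y+33z$, and neither $18$ nor $24$ has the form $5x+27y+33z$. So $j=13$, and $5x+27y+33z$ equals $181$, $186$, $208$ and $214$ respectively. Moreover, no factorization of $F+a_i$ uses $a_i$, since $F\notin S$.
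\begin{itemize}
\item For $181$, the only solution in~(\ref{eq:181}) with sum at most $13$ is $(8,4,1)$.
\item For $186$ we have $x=0$, and the only solution is $(0,2,4)$.
\item For $208$ we have $y=0$. The solutions are $(35,0,1)$ and $(2,0,6)$, and only the second has sum at most $13$.
\item For $214$ we have $z=0$. The solutions are $(32,2,0)$ and $(5,7,0)$, and only the second has sum at most $13$.
\end{itemize}
These give the four rows of $M$. The first two rows and the last two rows both add up to $(6,7,6,5)$, so $\det M=0$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AG07}
Iskander Aliev and Peter M. Gruber.
\newblock An optimal lower bound for the Frobenius problem.
\newblock {\em J. Number Theory}, 123:71--79, 2007.

\bibitem{AM10}
Omid Amini and Madhusudan Manjunath.
\newblock Riemann--Roch for sub-lattices of the root lattice $A_n$.
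\newblock {\em Electron. J. Combin.}, 17:R124, 2010.

\bibitem{AB10}
Arash Asadi and Spencer Backman.
\newblock Chip-firing and Riemann--Roch theory for directed graphs.
\newblock arXiv preprint, 2010.

\bibitem{BS98}
Imre B\'ar\'any and Herbert Scarf.
\newblock Matrices with identical sets of neighbors.
\newblock {\em Math. Oper. Res.}, 23:863--873, 1998.

\bibitem{BGS21}
Om Prakash Bhardwaj, Kriti Goel, and Indranath Sengupta.
\newblock On row-factorization relations of certain numerical semigroups.
\newblock arXiv:2105.00383, 2021.

\bibitem{Del76}
Charles Delorme.
\newblock Sous-mono\"{\i}des d'intersection compl\`ete de $N$.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 9:145--154, 1976.

\bibitem{EW07}
Sergi Elizalde and Kevin Woods.
\newblock The probability of choosing primitive sets.
\newblock {\em J. Number Theory}, 125:39--49, 2007.

\bibitem{EMMNSW26}
Kazufumi Eto, Naoyuki Matsuoka, Alessio Moscariello, Takahiro Numata, Alessio Sammartano, and Kei-ichi Watanabe.
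\newblock The structure of almost symmetric almost complete intersection numerical semigroups.
\newblock arXiv:2609.24880, 2026.

\bibitem{HW19}
J\"urgen Herzog and Kei-ichi Watanabe.
\newblock Almost symmetric numerical semigroups.
\newblock {\em Semigroup Forum}, 98:589--630, 2019.

\bibitem{Kan92}
Ravi Kannan.
\newblock Lattice translates of a polytope and the Frobenius problem.
\newblock {\em Combinatorica}, 12:161--177, 1992.

\bibitem{Mos16}
Alessio Moscariello.
\newblock On the type of an almost Gorenstein monomial curve.
\newblock {\em J. Algebra}, 456:266--277, 2016.

\bibitem{RG09}
Jos\'e Carlos Rosales and Pedro A. Garc\'{\i}a-S\'anchez.
\newblock {\em Numerical Semigroups}.
\newblock Springer, New York, 2009.

\bibitem{Sca85}
Herbert E. Scarf.
\newblock Integral polyhedra in three space.
\newblock {\em Math. Oper. Res.}, 10:403--438, 1985.

\bibitem{SS93}
Herbert E. Scarf and David F. Shallcross.
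\newblock The Frobenius problem and maximal lattice free bodies.
\newblock {\em Math. Oper. Res.}, 18:511--515, 1993.

\bibitem{SY22}
Meral S\"uer and Mehmet Ye\c{s}il.
\newblock Row-factorization matrices in Arf numerical semigroups and defining ideals.
\newblock arXiv:2210.14856, 2022.

\end{thebibliography}

\end{document}
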